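# Non-perturbative RRR fluctuations from ultra-slow-roll inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We control the quantum corrections to the peak of the curvature power spectrum, and to the threshold probability for primordial black holes, without expanding in loops. The model is a canonical inflaton with an ultraviolet cutoff, in the decoupling limit. It passes from slow roll through a sharp transition into ultra-slow roll, and then rolls over a hilltop. We prove that the exact quantum state gives the curvature perturbation the statistics of the logarithm of a Gaussian field. The error vanishes with the amplitude $\mathcal P_s$ before the transition, while the peak amplitude $A$ is fixed at any value. This sums all powers of $A$, independently of the regulator. No bounce is needed, and no upper limit on the black hole mass or the number of e-folds arises. The proof rests on an explicit inequality, valid on any FLRW background, in which the volume enters only logarithmically. The result is asymptotic in $\mathcal P_s$, and its constants are not optimized.

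## I. Introduction

Primordial black holes (PBHs) form in useful numbers if the curvature spectrum reaches $A\sim10^{-3}$–$10^{-2}$ on small scales. A phase of ultra-slow roll (USR) achieves this at tree level. Whether the prediction survives quantum corrections has been debated since Ref. [1].

The regularization–renormalization–resummation (RRR) programme addresses the question by exponentiating a renormalized one-loop correction. It led to the claim that solar-mass PBHs are compatible with only about 25 e-folds of inflation [2]. Choudhury and collaborators [3] then argued that a preceding contraction and bounce restore 60 e-folds. The exponentiation comes with no estimate of the terms it omits.

On CMB scales, several calculations now find that the dangerous corrections cancel [4]. At the peak, the most complete result is the renormalized one-loop spectrum of Braglia, Céspedes and Pinol [5]. They find it subdominant in their USR models and call for higher-order and non-perturbative methods. Fang and Guo [6] find that the one-loop term can exceed the tree term at short wavelengths when the transitions are sharp. A class of higher-loop diagrams is computed in Ref. [7].

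A smooth exit from USR is known to reduce one-loop corrections [8]. A hilltop provides such an exit [9], and the curvature perturbation is then a logarithm of the inflaton fluctuation [10]. That fluctuation is usually taken to be Gaussian, an assumption examined in perturbation theory and on classical lattices [11]. Given the assumption, Veermäe [12] computed the correlators non-perturbatively. To our knowledge, none of these works bounds the difference from the exact quantum theory.

In this paper we prove such a bound. Theorem 1 compares an interacting field with its tree-level Gaussian approximation, including the far tail. Theorems 2 and 3 apply it to the spectrum and to PBH formation. The Gaussian averages that result are known. What is new is the proof that they are the quantum answer, to all orders in $A$ and with a controlled error.

The limit we take is a semiclassical one in the sense of Hepp [13], followed through the instability described by Guth and Pi [14]. The usual norm estimate for this limit grows as a power of the volume, which is useless during inflation. We avoid it by first removing rare large field values and then using an exponential conjugation of Combes–Thomas type [15].

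## II. The hilltop scenario for ultra-slow roll

We work in the decoupling limit and set $H=1$, so that $a=e^N$ with $N\ge0$. Space is a periodic box of comoving volume $\mathcal V$, which may contain the observable universe. The potential is

$$V(\phi)=V_0+f^2U(\phi/f)+j\phi ,\qquad j>0. \tag{1}$$

Here $f$ sets the inflaton speed before the transition, so $\mathcal P_s\simeq(2\pi f)^{-2}$. The small tilt $j$ carries the field over a hilltop of $U$. We study large $f$ at fixed $j$.

Fix $\lambda>0$ and write $\mu=3+\lambda$. We make three assumptions, involving a constant $K$ and a transition width $0<w\le1$.

- **(A1)** On the real axis $U$ is real and $U''$ is bounded. In the strip $|\mathrm{Im}\,u|\le w/K$, $U$ is analytic and $|U'''|\le K/w^2$. Also $U'(0)=0$ and $U''(0)=-\lambda\mu$.

- **(A2)** The equation $u''+3u'+U'(u)=0$ has a solution $u_c(N)\to0$. Its speed $v=-u_c'$ and the mass $m^2(N)=U''(u_c)$ satisfy
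$$K^{-1}\le e^{\mu N}v\le K,\qquad \int_0^\infty|m^2+\lambda\mu|\,dN\le K .$$

- **(A3)** At $N=0$ the fluctuation $\chi=\mathcal V^{-1/2}\sum_{\mathbf k}\chi_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ is in a pure, centred, translation-invariant Gaussian state $\Omega$. In this state $\langle|\chi_{\mathbf k}|^2\rangle\le K/(1+k)$ and $\langle|\chi'_{\mathbf k}|^2\rangle\le K(1+k)$.

Assumption (A3) covers Bunch–Davies modes, with any Gaussian state for the zero mode. It also covers any bounded Bogoliubov transformation of them, such as one left by a contraction and bounce.

**An example.** Let

$$U'=h\,(3-h'),\qquad h(0)=0,\qquad h'(u)=\mu\,\frac{1+e^{-1/w}}{1+e^{(\mu u-1)/w}} . \tag{2}$$

Then $u_c'=-h(u_c)$ solves the background equation. For small $w$, the potential is linear above $u=1/\mu$ and an inverted parabola below it. The transition lasts about $w/\mu$ e-folds. It occurs at $N_s\simeq u_c(0)-1/\mu$, which is a free parameter.

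The assumptions hold with $K$ independent of $w$. For $|\mathrm{Im}\,u|\le w/\mu$, $h'$ is bounded and $w|h''|+w^2|h'''|\le Ce^{-|\mu\,\mathrm{Re}\,u-1|/w}$, which gives (A1).

For (A2), use $(\ln v)'=-h'(u_c)$ and $dN=-du/h$. We must then bound $\int|\mu-h'|\,du/h$ and $\int|U''+\lambda\mu|\,du/h$ over $0<u<u_c(0)$. For $u<1/(2\mu)$, both numerators are $O(u)$ uniformly in $w$, and $h\ge\mu u/2$. On the remaining interval, $h$ is bounded below and $\int|h''|\,du\le2\mu$.

**The interaction.** Write $\phi=\bar\phi+\chi$, with $\bar\phi=fu_c+y$ and

$$y''+3y'+m^2y=-j,\qquad y(0)=y'(0)=0 .$$

The free modes obey

$$\chi_{\mathbf k}''+3\chi_{\mathbf k}'+\left(k^2e^{-2N}+m^2\right)\chi_{\mathbf k}=0 . \tag{3}$$

The rest of the potential gives an interaction density $W_N(\chi)$. Its derivative is exactly

$$W_N'(z)=f\left[U'\!\left(u_c+\frac{y+z}{f}\right)-U'(u_c)\right]-m^2\,(y+z). \tag{4}$$

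We regularize each leg of each vertex with a physical cutoff $\Lambda\ge1$:

$$H_{\rm int}=a^3\!\int d^3x\;W_N(\chi_\Lambda),\qquad (\chi_\Lambda)_{\mathbf k}=\hat\rho\!\left(\frac{k}{a\Lambda}\right)\chi_{\mathbf k}. \tag{5}$$

The profile $\hat\rho$ is any real, smooth, radial function of compact support with $\hat\rho(0)=1$.

**The observable.** On the attractor beyond the hilltop, $\phi\propto e^{\lambda N}$. At a final time $N_f$ on this attractor, the curvature perturbation is the local delay in e-folds [10]:

$$\zeta=-\frac1\lambda\ln(1+X),\qquad X(\mathbf x)=\frac{\chi_\Lambda(\mathbf x,N_f)}{\bar\phi(N_f)} . \tag{6}$$

Here $X$ is the fully interacting field. Regions with $X\le-1$ have failed to cross the hilltop.

## III. Tree-level spectrum and its bounds

From now on, $C$ denotes constants that depend only on $\lambda,K,j,\mathcal V$ and $\hat\rho$. The free expectation value is written $\langle\cdot\rangle_0$.

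**Lemma.** *For $0\le N'\le N$, the free field satisfies*

$$\langle\chi_\Lambda^2\rangle_0\le C\left(\Lambda^2+e^{2\lambda N}\right), \tag{7}$$

$$a(N')^3\!\int d^3x'\,\big|[\chi_\Lambda(\mathbf x',N'),\chi_\Lambda(\mathbf x,N)]\big|\le Ce^{\lambda(N-N')} . \tag{8}$$

*Moreover $|y|\le Ce^{\lambda N}$. For $N\ge1$, we have $-y\ge e^{\lambda N}/C$ and $\langle\chi_\Lambda^2\rangle_0\ge e^{2\lambda N}/C$.*

*Proof.* Consider $x''+3x'+(p(N)-\lambda\mu)x=0$ with $\int|p|\,dN$ bounded. For $p=0$ the exponents are $\lambda$ and $-\mu$. Variation of constants and Grönwall's inequality give

$$(|x|+|x'|)(N)\le Ce^{\lambda(N-N')}(|x|+|x'|)(N'), \tag{9}$$

and show that $e^{-\lambda N}x$ converges.

For $k>a$, put $F=a\chi_{\mathbf k}$ and $E=|\partial_\tau F|^2+k^2|F|^2$, where $\tau$ is conformal time. Equation (3) gives $|dE/dN|\le(a/k)|2-m^2|E$. By (A2), the integral of this rate up to horizon exit is at most $2+\lambda\mu+K$. Hence $\langle E\rangle_0\le Ck$ inside the horizon.

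After horizon exit, apply (9) with $p=k^2e^{-2N}+m^2+\lambda\mu$. For $k\le1$, apply it from $N=0$. The result is

$$\langle|\chi_{\mathbf k}|^2\rangle_0\le C\begin{cases}e^{-2N}/k,&k>a,\\ e^{2\lambda N}(1+k)^{-3-2\lambda},&k\le a.\end{cases} \tag{10}$$

Summing over $k\le Ca\Lambda$ gives (7).

In position space, $F$ obeys $(\partial_\tau^2-\nabla^2)F=a^2(2-m^2)F$. Expand its retarded propagator in the flat one, $\delta(\Delta\tau-r)/4\pi r$, which is a positive measure. Term by term, the total variation is bounded by the $k=0$ propagator with $2-m^2$ replaced by $|2-m^2|$.

This replacement defines a mass $\tilde m^2=2-|2-m^2|$ with $|\tilde m^2+\lambda\mu|\le|m^2+\lambda\mu|$, so (9) applies. Periodization does not increase the total variation. Each smearing multiplies it by at most $\|\rho\|_1$. This proves (8).

Finally, $v$ solves (3) at $k=0$. The homogeneous Green function is therefore

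$$G(N,N')=v(N)v(N')e^{3N'}\!\int_{N'}^N\frac{dn}{e^{3n}v(n)^2}.$$

By (A2), it lies within a factor $K^4$ of $\big(e^{\lambda(N-N')}-e^{-\mu(N-N')}\big)/(3+2\lambda)$. The bounds on $y=-j\int_0^NG\,dN'$ follow.

For the zero mode, the uncertainty relation gives $\langle\chi_{\mathbf 0}(N)^2\rangle_0\langle\chi_{\mathbf 0}(0)^2\rangle_0\ge G(N,0)^2/4$. This is the last claim. ∎

Let $\xi(\mathbf x)=\langle X(\mathbf x)X(0)\rangle_0$ and $s^2=\xi(0)$. The tree-level spectrum $P_{\rm tree}(k)$ of $\zeta$ is the Fourier transform of $\xi/\lambda^2$.

Fix $U$ and $\Omega$, and let $f\to\infty$ with

$$fe^{-(3+2\lambda)N_f}\to0,\qquad \Lambda e^{-\lambda N_f}\to0 .$$

Then $e^{-\lambda N_f}\bar\phi(N_f)$ converges to a negative multiple of $j$. The subhorizon modes in (10) contribute $O(\Lambda^2e^{-2\lambda N_f})$ to $\xi$. The remaining modes converge by (9) and are dominated by a summable sequence.

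Thus $\xi$ converges uniformly to the usual late-time tree-level correlator, which involves neither $\hat\rho$ nor $\Lambda$. Its amplitude scales as $j^{-2}$, so $A$ can be given any value.

For a sudden transition the shape is known [9]. The dimensionless spectrum rises as $k^4$, peaks near $k_s=e^{N_s}$, and falls as $k^{-2\lambda}$.

## IV. Loop-level spectrum beyond perturbation theory

### The regularized theory

The first result does not use the hilltop. Take any free scalar field on $t_0\le t\le t_f$, with continuous scale factor $a(t)>0$, mass and sound speed. The background may contract and bounce. The initial state $\Omega$ is pure, centred, translation invariant and Gaussian. The interaction has the form (5).

We assume that $W_t$ is real on the real axis and continuous in $t$, with bounded derivatives of order two and higher. Only finitely many modes interact. For such potentials the Schrödinger propagator exists, is unitary and preserves the Schwartz space [16]. Let $\psi(t)$ be the exact interaction-picture state, and write $\langle\cdot\rangle$ for expectation values in $\psi(t_f)$.

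Suppose there are continuous positive functions $\sigma(t)$, $g(t)$ and a number $R\ge4$ such that $W_t$ is analytic for $|\mathrm{Im}\,z|\le R\sigma$, and

$$\langle\chi_\Lambda^2\rangle_0\le\sigma^2,\qquad |W_t'(z)|\le g\,(\sigma^2+|z|^2)\quad\text{for }|\mathrm{Im}\,z|\le R\sigma . \tag{11}$$

Let $\Phi$ be a real linear combination of finitely many free canonical variables. Write $s_\Phi^2=\langle\Phi^2\rangle_0$ and $[\chi_\Lambda(\mathbf x,t),\Phi]=i\Gamma_\Phi(\mathbf x,t)$. Define

$$\beta_t(\Phi)=8R^2\ln^2\!R\int_{t_0}^tdt'\,g\sigma^2a^3\!\int d^3x\,|\Gamma_\Phi(\mathbf x,t')|, \tag{12}$$

$$\beta_*=\sup_{\mathbf x,t}\,\beta_t\!\left(\frac{\chi_\Lambda(\mathbf x,t)}{\sigma(t)}\right),\qquad \delta=R^3e^{-R^2/8}\,\mathcal V\!\int_{t_0}^{t_f}\!dt\,a^3g\sigma^3 . \tag{13}$$

All three are tree-level quantities. Let $Q(\nu)$ be the probability that a standard Gaussian variable exceeds $\nu$.

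**Theorem 1.** *Assume (11) and $\beta_*\le R/4$. Write $\beta=\beta_{t_f}(\Phi)$. Then*

$$\big|\langle e^{i\Phi}\rangle-e^{-s_\Phi^2/2}\big|\le\beta+2\delta . \tag{14}$$

*If also $s_\Phi=1$, $\beta\le1$ and $0<\nu<R$, then*

$$\big|\mathrm{Prob}(\Phi>\nu)-Q(\nu)\big|\le2\sqrt\beta\;e^{-\nu^2/2+3\nu\sqrt\beta}+2\delta . \tag{15}$$

The volume appears explicitly only in $\delta$. It is compensated by taking $R^2$ of the order of its logarithm.

*Proof.*

**Step 1: an interaction with bounded force.** Define $\widetilde W$ by $\widetilde W(0)=W(0)$ and

$$\widetilde W'=\theta W',\qquad \theta(z)=1-\exp\left[-\frac{R^2}{2}\,\mathrm{sech}\frac{z}{R\sigma}\right].$$

Write $z/R\sigma=p+iq$ with $|q|\le1$. The sech has positive real part, and its modulus is at most $1/\sinh|p|$. Hence

$$|\theta|\le\min\left\{2,\ \frac{R^2}{2\sinh|p|}\right\},\qquad \sigma^2+|z|^2\le R^2\sigma^2(p^2+2).$$

The function $(p^2+2)/\sinh p$ decreases for $p>0$. The product of the two bounds is therefore largest at $\sinh|p|=R^2/4$. For $R\ge4$ this gives, throughout the strip,

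$$|\widetilde W'|\le2g\sigma^2R^2\left[2+\mathrm{arcsinh}^2(R^2/4)\right]\le8g\sigma^2R^2\ln^2\!R . \tag{16}$$

Since $\widetilde W'$ decays exponentially along the strip, $\widetilde W$ is bounded there as well. Let $\widetilde\psi(t)$ be the state evolved with $\widetilde W$.

**Step 2: its generating function.** Take $s_\Phi\le1$ and $r=\mathrm{Re}\,z$ with $|r|<R$. The uncertainty relation gives $|\Gamma_\Phi|\le2\sigma$. Therefore

$$H_z(t)=a^3\!\int d^3x\;\widetilde W\!\left(\chi_\Lambda-\tfrac i2z\,\Gamma_\Phi\right)$$

is a bounded operator, analytic in $z$. Let $\psi_z$ solve $i\partial_t\psi_z=H_z\psi_z$ with initial value $e^{z\Phi/2}\Omega$. Its Dyson series converges, so $\psi_z$ is analytic in $z$.

For imaginary $z$, unitary conjugation gives $\psi_z=e^{z\Phi/2}\widetilde\psi$. Pair this identity with vectors of compact spectral support for $\Phi$, and continue in $z$. These vectors form a core, so the identity holds for all $|r|<R$.

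Set $M_t(z)=\langle\widetilde\psi,e^{z\Phi}\widetilde\psi\rangle=\langle\psi_{\bar z},\psi_z\rangle$. Then

$$\partial_tM_t(z)=i\,a^3\!\int d^3x\,\Big\langle\psi_{\bar z},\Big[\widetilde W\!\left(\chi_\Lambda+\tfrac i2z\Gamma_\Phi\right)-\widetilde W\!\left(\chi_\Lambda-\tfrac i2z\Gamma_\Phi\right)\Big]\psi_z\Big\rangle .$$

The bracket has norm at most $|z|\,|\Gamma_\Phi|\sup|\widetilde W'|$. Also $\|\psi_z\|^2=\|\psi_{\bar z}\|^2=M_t(r)$. By (12) and (16),

$$|\partial_tM_t(z)|\le|z|\,(\partial_t\beta_t)\,M_t(r).$$

The initial value is $e^{z^2s_\Phi^2/2}$. Integrating first for real $z$ and then for complex $z$, we obtain

$$M_t(r)\le e^{r^2/2+|r|\beta_t},\qquad \big|M_t(z)-e^{z^2s_\Phi^2/2}\big|\le|z|\,\beta_t\,e^{r^2/2+|r|\beta_t}. \tag{17}$$

The first inequality extends to $|r|=R$ by Fatou's lemma.

**Step 3: return to the exact state.** Let $\eta=\chi_\Lambda(\mathbf x,t)/\sigma$. On the real axis, $1-\theta$ increases with $|\eta|$. Hence

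$$|W-\widetilde W|\le g\sigma^3\left(|\eta|+|\eta|^3/3\right)(1-\theta).$$

For $|\eta|\le R$, we have $(1-\theta)^2\le e^{-R^2/\cosh1}\le e^{-R^2/2}$. For $|\eta|>R$, the logarithmic derivative of $(|\eta|+|\eta|^3/3)^2$ is at most $6/R\le R$. The two cases combine to give

$$|W-\widetilde W|^2\le g^2\sigma^6\left(R+R^3/3\right)^2\left[e^{-R^2/2}+e^{R|\eta|-R^2}\right].$$

Apply (17) to $\Phi=\eta$ and use $\beta_*\le R/4$. This gives $\langle\widetilde\psi,e^{R|\eta|}\widetilde\psi\rangle\le2e^{3R^2/4}$. Since $3(R+R^3/3)^2\le R^6$,

$$\big\|(W-\widetilde W)(\chi_\Lambda)\,\widetilde\psi\big\|\le g\sigma^3R^3e^{-R^2/8}.$$

Duhamel's formula and the unitarity of the exact evolution now give

$$\|\psi(t_f)-\widetilde\psi(t_f)\|\le\delta .$$

An operator of norm at most one therefore has expectation values in the two states that differ by at most $2\delta$. Applying (17) to $\Phi/s_\Phi$ at $z=is_\Phi$ proves (14).

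**Step 4: the tail.** Put $\ell=\sqrt\beta$. Let $S$ be the distribution function of the sum of two independent uniform variables on $[0,\ell]$. It rises from $0$ to $1$ on $[0,2\ell]$. Its Laplace transform is $B(z)^2/z$, where $B(z)=(1-e^{-\ell z})/\ell z$.

On the line $\mathrm{Re}\,z=\nu$, Plancherel's theorem gives $\int|B|^2\,|dz|/2\pi\le1/\ell$. Invert the Laplace transform along this line and use (17). The expectation of $S(\Phi-b)$ in $\widetilde\psi$ then differs from its Gaussian value by at most

$$(\beta/\ell)\,e^{-\nu b+\nu^2/2+\nu\beta}.$$

For $b=\nu$ and for $b=\nu-2\ell$, this is at most $\ell e^{-\nu^2/2+3\nu\ell}$.

The indicator of $\Phi>\nu$ lies between $S(\Phi-\nu)$ and $S(\Phi-\nu+2\ell)$. Their Gaussian expectations differ from $Q(\nu)$ by at most $(2\ell/\sqrt{2\pi})\,e^{-\nu^2/2+2\nu\ell}$. Adding these two errors to the $2\delta$ of Step 3 proves (15). ∎

### The limit of small pre-transition amplitude

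We return to the model of Sec. II. Let $X_G$ be the classical Gaussian field with covariance $\xi$, and let $\mathbb E$ denote its average.

**Theorem 2.** *Assume (A1)–(A3), $f\ge3$, $N_f\ge1$ and $1\le\Lambda\le e^{\lambda N_f}$. Define*

$$\varepsilon=\frac{\Lambda^2+e^{\lambda N_f}}{w^2f}\,\ln^2\!f . \tag{18}$$

*There is an $\varepsilon_0>0$, depending only on $\lambda,K,j,\mathcal V$ and $\hat\rho$, with the following property. Suppose $\varepsilon\le\varepsilon_0$ and $fe^{-(3+2\lambda)N_f}\le\varepsilon_0$. Then, for every smooth compactly supported function $Z$ and all points $\mathbf x_1,\dots,\mathbf x_n$,*

$$\Big|\Big\langle\prod_{i=1}^nZ(X(\mathbf x_i))\Big\rangle-\mathbb E\prod_{i=1}^nZ(X_G(\mathbf x_i))\Big|\le C_{Z,n}\,\varepsilon . \tag{19}$$

*Proof.* Choose

$$\sigma(N)=C(\Lambda+e^{\lambda N}),\qquad g=\frac{K}{w^2f},\qquad R^2=24\left(1+\frac1\lambda\right)\ln f .$$

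By the Lemma, we can arrange that $\sigma^2$ exceeds both $y^2$ and $\langle\chi_\Lambda^2\rangle_0$. Since $R\sigma\le C\varepsilon wf$, the strip in (11) lies inside that of (A1). Taylor's theorem applied to (4) gives

$$|W'|\le\tfrac12g\,|y+z|^2\le g\,(\sigma^2+|z|^2),$$

so (11) holds.

Insert (8) into (12) and use $R^2\ln^2R\le C\ln^2f$. For $N\le N_f$,

$$\beta_N\big(\chi_\Lambda(\mathbf x,N)\big)\le\frac{C\ln^2\!f}{w^2f}\int_0^N\!dN'\left(\Lambda^2+e^{2\lambda N'}\right)e^{\lambda(N-N')}\le C\varepsilon\,e^{\lambda N}.$$

Hence $\beta_*\le C\varepsilon\le R/4$.

By (A2), $fu_c\le Cfe^{-\mu N}$. The second smallness condition and the Lemma then place $-\bar\phi(N_f)$ between $e^{\lambda N_f}/C$ and $Ce^{\lambda N_f}$. Therefore

$$\beta_{N_f}(X(\mathbf x))\le C\varepsilon,\qquad 1/C\le s\le C. \tag{20}$$

Since $e^{\lambda N_f}\le f$ and $e^{-R^2/8}=f^{-3-3/\lambda}$,

$$\delta\le CR^3f^{-3-3/\lambda}\,\varepsilon\,e^{(3+2\lambda)N_f}\le C\varepsilon R^3/f\le C\varepsilon .$$

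The operators $X(\mathbf x_i)$ commute, and $\beta$ is a seminorm in $\Phi$. So (14) bounds the error in $\langle\exp i\sum_ip_iX(\mathbf x_i)\rangle$ by $C\varepsilon\,(1+\sum_i|p_i|)$. Integrating against the Fourier transforms of $Z$ gives (19). ∎

The hypotheses leave a wide window. For example, take

$$e^{\lambda N_f}=f^{1/2},\qquad \Lambda=f^{1/4},\qquad w=f^{-1/8}.$$

Then $\varepsilon=2f^{-1/4}\ln^2f\to0$. In this limit the cutoff is removed, the transition becomes instantaneous, and the number of e-folds diverges, all at fixed $j$.

### Renormalization

The proof uses the interaction only through (11) and the regularity assumed above. We may therefore add any such counterterms whose force obeys (11), with $g$ enlarged by a constant factor. An example is the tadpole subtraction $-\frac12V'''\langle\chi_\Lambda^2\rangle_0\,\chi_\Lambda$.

By Sec. III, the limiting covariance is independent of $\hat\rho$ and $\Lambda$. All these schemes therefore have the same limit.

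### Resummation

Mehler's formula gives the connected Gaussian two-point function:

$$\mathrm{Cov}\big[Z(X_G(\mathbf x)),Z(X_G(0))\big]=\sum_{n\ge1}\frac{c_n^2}{n!}\,\xi(\mathbf x)^n,\qquad c_n=\partial_b^n\,\mathbb E\,Z(X_G+b)\big|_{b=0}.$$

This expansion was developed for cosmological fields, including logarithmic ones, in Ref. [12].

After taking $\varepsilon\to0$, let $Z$ approach $-\lambda^{-1}\ln|1+X|$ in Gaussian mean square. The covariance converges by the Cauchy–Schwarz inequality. Assigning any bounded value instead to the regions $X<-1$ changes it by an amount exponentially small in $1/s^2$.

Let $D(x)=e^{-x^2}\int_0^xe^{t^2}dt$ be Dawson's function. The Hilbert transform of a Gaussian gives

$$\partial_b\,\mathbb E\ln|1+b+X_G|=\frac{\sqrt2}{s}\,D\!\left(\frac{1+b}{\sqrt2\,s}\right).$$

The limiting spectrum of the quantum theory is therefore

$$\boxed{\;P_\zeta(k)=\frac{4}{\lambda^2}\sum_{n\ge1}\frac{1}{n!}\left(\frac{\lambda^2}{2s^2}\right)^{\!n}\left[D^{(n-1)}\!\left(\frac1{\sqrt2\,s}\right)\right]^2P_{\rm tree}^{*n}(k)\;} \tag{21}$$

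where $P_{\rm tree}^{*n}$ is the Fourier transform of $(\xi/\lambda^2)^n$. Every term is non-negative. The sum converges for every $s>0$, because $\sum_nc_n^2s^{2n}/n!$ is the finite variance of $\zeta$.

Expanding in $s^2$, which is proportional to $A$, gives

$$P_\zeta=(1+2s^2+7s^4+\cdots)P_{\rm tree}+\frac{\lambda^2}{2}(1+6s^2+\cdots)P_{\rm tree}^{*2}+\frac{2\lambda^4}{3}P_{\rm tree}^{*3}+\cdots . \tag{22}$$

This loop series diverges, since $-\lambda c_1\sim\sum_{n\ge0}(2n-1)!!\,s^{2n}$. Its leading coefficient is not the exponential of its one-loop term, which would give $2s^4$ in place of $7s^4$.

The corrections are nevertheless small in the range of interest. The variance of $\zeta$ is its tree value times $1+\frac52s^2+O(s^4)$. For $\lambda=0.3$ and a tree variance of $0.03$, the increase is about $0.7\%$.

## V. Consequences for PBH formation

The power spectrum alone does not determine the PBH abundance, which depends on rare fluctuations. Equation (15) controls these directly. We count the regions that fail to cross the hilltop as lying above threshold.

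**Theorem 3.** *Under the hypotheses of Theorem 2, for every threshold $\zeta_c>0$,*

$$\mathrm{Prob}(\zeta>\zeta_c)=Q\!\left(\frac{1-e^{-\lambda\zeta_c}}{s}\right)\left[1+O(\sqrt\varepsilon)\right]. \tag{23}$$

*Proof.* The event is $\Phi>\nu$, with $\Phi=-X/s$ and $\nu=(1-e^{-\lambda\zeta_c})/s$. By (20), $\beta\le C\varepsilon$ and $\nu\le C$. For small $\varepsilon_0$, $f$ is large and so $\nu<R$. Now apply (15), using $\delta\le C\varepsilon$ and $Q(\nu)\ge Q(C)$. ∎

The same proof applies to any fixed linear functional of $X$ with an integrable kernel and non-zero limiting variance. One example is the smoothed linear density contrast used in Press–Schechter estimates.

The first term of (15) carries the Gaussian factor $e^{-\nu^2/2}$. For $1\le\nu\le\beta^{-1/2}$, its contribution to the relative error is $O(\nu\sqrt\beta)$, however small the probability is.

The three quantities that Ref. [2] ties together are independent here. The PBH mass, $M_{\rm PBH}\propto k_s^{-2}$, is set by $N_s$. The amplitude is set by $j$. The controlled evolution can last $N_f=\gamma\ln f$ e-folds for any $1/(3+2\lambda)<\gamma<1/\lambda$.

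Thus, for a solar mass and any $10^{-3}\le A\le10^{-2}$, Eqs. (19) and (23) hold beyond 60 e-folds once $\mathcal P_s$ is small enough. This is so with Bunch–Davies modes and no bounce. A bounce that leaves a state obeying (A3) changes the limit only through $P_{\rm tree}$.

These statements have the following restrictions.

1. Metric fluctuations are neglected. Theorem 1 allows any sound speed, but omits the derivative vertices that accompany $c_s\ne1$ in a covariant theory.

2. Theorems 2 and 3 are asymptotic. Their constants depend on $N_s$ and on the box. For $e^{180}$ Hubble volumes one needs $R\approx45$, and the prefactor in (12) is then about $2\times10^5$. We therefore obtain no useful numerical error bar when $\mathcal P_s$ equals the observed CMB amplitude, for which $f\approx3.5\times10^3$.

3. The error in (19) is absolute. It controls the enhanced part of the spectrum but does not resolve amplitudes of order $\mathcal P_s$. Equation (21) should not be used on CMB scales, for which see Ref. [4].

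4. The entry into USR may be sharp, but the exit is over the hilltop. Theorem 2 does not cover a second sharp transition at the minimum speed, as used in Refs. [2,3,6]. We avoid the no-go claim without deciding its validity for those models.

5. The perturbation is evaluated at $N_f$. Its later conservation and the collapse criterion are separate inputs.

## VI. Fine-tuning and its quantum stability

The tilt $j$ is of order one in Hubble units, whereas the slope before the transition is about $3f$. The potential is thus tuned to roughly one part in $(A/\mathcal P_s)^{1/2}$, as is typical of single-field PBH models [17]. Our result does not remove this tuning.

It does show that quantum corrections leave the tuning intact. The tadpole shifts the slope by about $V'''\Lambda^2\sim\Lambda^2/(w^2f)$, which is the first term of (18). Theorem 2 holds without subtracting it. This term is small when $\Lambda\ll w|\dot\phi|^{1/2}$, up to a logarithm, where $\dot\phi$ is the speed before the transition.

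The reason is that every vertex is suppressed by a power of $1/f$. The large value of $\zeta$ comes from the small denominator $\bar\phi$ in (6), which does not enlarge the vertices.

## VII. Discussion

We have bounded the difference between an interacting quantum field and its Gaussian approximation on an arbitrary FLRW background, using only tree-level quantities. For USR over a hilltop, this establishes the resummed spectrum (21) and the threshold probability (23) as limits of the exact regularized theory. Both hold at any fixed peak amplitude and are independent of the regulator. The remaining quantum corrections vanish with the pre-transition amplitude, even when the entry into USR becomes instantaneous.

Two problems remain open. One is to sharpen the constants until the bound is informative at the observed CMB amplitude. The other is to treat a sharp exit, where the vertices act while the inflaton is slow.
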